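# Optimal complexity and sharp probability thresholds for a stochastic Levenberg–Marquardt method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergou, Diouane, Kungurtsev and Royer proposed a Levenberg–Marquardt method for nonlinear least squares whose models and function estimates are accurate only with probabilities $p$ and $q$. They bounded by $\mathcal O(\epsilon_d^{-2}\epsilon_p^{-2a})$ the expected number of iterations needed to reach $\|r\|\le\epsilon_p$ or $\|J^\top r\|\le\epsilon_d\|r\|^a$, for a discrete family of exponents $a$ and for $p,q$ satisfying problem-dependent conditions. We prove that the same algorithm needs $\mathcal O(\epsilon_d^{-2})$ iterations if $0\le a<1$, $\mathcal O(\epsilon_d^{-2}\log(1/\epsilon_p))$ if $a=1$, and $\mathcal O(\epsilon_d^{-2}\epsilon_p^{2-2a})$ if $a>1$, and we give matching lower bounds. We also determine which probabilities the method can tolerate. If $\lambda$ is the update factor of the regularization parameter, suitable acceptance parameters yield these orders exactly when
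$$pq>\tfrac12\qquad\text{and}\qquad(1-p)(1-q)<\frac1{1+\lambda^2}.$$
Outside this region, the expected complexity can be infinite or exponential in $\epsilon_d^{-2}$.

## 1. Introduction

In data assimilation and machine learning, the residuals of a least-squares problem are often available only through sampling. An algorithm must then cope with occasional models and function values that carry no correct information. Two questions arise: how many iterations does it need, and how often may its information be wrong?

Trust-region methods with random models and estimates were analyzed by Chen, Menickelly and Scheinberg [7] and by Larson and Billups [9]. Blanchet et al. [3] proved an expected complexity of $\mathcal O(\epsilon^{-2})$ for driving the gradient norm below $\epsilon$, under conditions on the probabilities that involve the problem constants. Paquette and Scheinberg [11] treated a line search, including convex and strongly convex objectives. More recent high-probability results [4, 12] control the moments or tails of the errors in function values, whereas inaccurate estimates are arbitrary here. See [1] for a survey.

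For least squares, it is natural to stop when
$$\|r(x)\|\le\epsilon_p\qquad\text{or}\qquad\|J(x)^\top r(x)\|\le\epsilon_d\,\|r(x)\|^a. \tag{1.1}$$
The case $a=0$ is the usual gradient test. The case $a=1$ was studied with exact evaluations by Cartis, Gould and Toint [6] and by Gould, Rees and Scott [8]. Bergou et al. [2] considered $a=2-2^{-i}$, $i\in\mathbb N\cup\{-1\}$, for a stochastic Levenberg–Marquardt method. Assuming bounded residuals along the run, they obtained the expected complexity $\mathcal O(\epsilon_d^{-2}\epsilon_p^{-2a})$. We know of no better bound for (1.1) in their setting.

In this paper, we keep the algorithm of [2] and replace this bound, for every real $a\ge0$, by a multiple of
$$\mathcal N_a:=\begin{cases}\epsilon_d^{-2},&0\le a<1,\\ \epsilon_d^{-2}\log(e/\epsilon_p),&a=1,\\ \epsilon_d^{-2}\epsilon_p^{2-2a},&a>1.\end{cases}$$
This gains a factor $\epsilon_p^{-2}$ for $a>1$, and the same factor up to a logarithm for $a=1$. The bounded-residual assumption is not needed. We show that no randomized method has a better order, even with exact evaluations; for $a>1$, this concerns points with bounded residual.

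Finally, we identify the exact region of admissible probabilities. It does not depend on the problem, and for $\lambda\le3$ it is simply $pq>1/2$. This part is new already for $a=0$. It rests on a Lyapunov function that compares the regularization parameter with the true gradient.

Section 2 recalls the algorithm, and Section 3 its accuracy requirements. The upper bound is proved in Section 4 and the lower bounds in Section 5. Section 6 concludes, and the appendix proves the key property used in Section 4.

## 2. The Levenberg–Marquardt algorithm with estimated values

We minimize $f(x)=\frac12\|r(x)\|^2$, where $r:\mathbb R^n\to\mathbb R^\ell$ is continuously differentiable with Jacobian $J$. Thus $\nabla f=J^\top r$. The method of [2] is as follows.

**Algorithm 1.** Choose $x_0$, $\eta_1\in(0,1)$, $\eta_2>0$, $\lambda>1$ and $\mu_0\ge\mu_{\min}>0$. For $j=0,1,\dots$:

1. Obtain estimates $r_{m_j},J_{m_j}$ of $r(x_j),J(x_j)$. Set $g_j=J_{m_j}^\top r_{m_j}$ and $\gamma_j=\mu_j\|g_j\|$.
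2. If $\gamma_j<\eta_2$, set $s_j=0$. Otherwise, compute an approximate maximizer $s_j$ of
$$-g_j^\top s-\tfrac12\|J_{m_j}s\|^2-\tfrac{\gamma_j}2\|s\|^2,$$
and let $\mathrm{pred}_j$ be the value attained.
3. Obtain estimates $f_j^0$ and $f_j^s$ of $f(x_j)$ and $f(x_j+s_j)$.
4. If $\gamma_j\ge\eta_2$ and $f_j^0-f_j^s\ge\eta_1\mathrm{pred}_j$, the iteration is *successful*: set $x_{j+1}=x_j+s_j$ and $\mu_{j+1}=\max\{\mu_j/\lambda,\mu_{\min}\}$. Otherwise, set $x_{j+1}=x_j$ and $\mu_{j+1}=\lambda\mu_j$.

We write $\delta_j=1/\mu_j$, which plays the role of a radius, and $G_j=\|\nabla f(x_j)\|$. Note that $\|g_j\|=\gamma_j\delta_j$. Within one iteration we drop the index $j$ and mark updated quantities by $+$.

## 3. Probabilistic properties of models and estimates

Given $\kappa_{eg},\varepsilon_f>0$, the accuracy events are
$$U_j=\{\|g_j-\nabla f(x_j)\|\le\kappa_{eg}\delta_j\},$$
$$V_j=\{|f_j^0-f(x_j)|\le\varepsilon_f\delta_j^2\ \text{ and }\ |f_j^s-f(x_j+s_j)|\le\varepsilon_f\delta_j^2\}.$$
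Let $\mathcal F_j$ be the history before iteration $j$. Let $\mathcal F_{j+1/2}$ also contain the model and the step of that iteration.

**Assumption 3.1.** For all $j$, $\mathbb P(U_j\mid\mathcal F_j)\ge p$ and $\mathbb P(V_j\mid\mathcal F_{j+1/2})\ge q$.

In [2], an accurate model must also approximate $f(x_j)$. Our upper bounds do not use this, and our counterexamples satisfy it.

Set $\bar p=1-p$, $\bar q=1-q$ and $b=\bar p\bar q$. Conditionally on $\mathcal F_j$, the event $U_j\cap V_j$ has probability at least $pq$, and $U_j^c\cap V_j^c$ has probability at most $b$.

More generally, let $Y_{11}\le Y_{10}\le Y_{01}\le Y_{00}$ be $\mathcal F_j$-measurable. Suppose that $Y$ is bounded above by these quantities on $U_j\cap V_j$, $U_j\cap V_j^c$, $U_j^c\cap V_j$ and $U_j^c\cap V_j^c$, respectively. Conditioning first on $\mathcal F_{j+1/2}$ gives
$$\mathbb E[Y\mid\mathcal F_j]\le pq\,Y_{11}+p\bar q\,Y_{10}+\bar pq\,Y_{01}+b\,Y_{00}. \tag{3.1}$$

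## 4. Convergence rate analysis

Let $T$ be the first index $j$ at which $x_j$ satisfies (1.1).

### 4.1. Assumptions and deterministic results

**Assumption 4.1.** The gradient $\nabla f$ is $\nu$-Lipschitz on $\mathbb R^n$, and $\|r(x_0)\|\le R_0$.

In [2], Lipschitz continuity is stated near the initial level set, but it is used along every step. Since inaccurate estimates can move the iterates out of that set, we state it globally. As $f\ge0$, it implies
$$\|\nabla f\|^2\le2\nu f=\nu\|r\|^2. \tag{4.1}$$

**Assumption 4.2.** For all $j$, $\|J_{m_j}\|\le\kappa$.

**Assumption 4.3.** There is $\theta\in(0,1]$ such that, whenever $\gamma_j\ge\eta_2$,
$$\mathrm{pred}_j\ge\frac\theta2\,\frac{\|g_j\|^2}{\|J_{m_j}\|^2+\gamma_j}.$$

The exact step, the Cauchy step and truncated conjugate gradients all give $\theta=1$. Define
$$\zeta:=\kappa_{eg}+\max\Big\{\eta_2,\ \kappa^2,\ \frac{8(\kappa_{eg}+\nu+\varepsilon_f)}{\theta(1-\eta_1)}\Big\}.$$

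**Lemma 4.4.** *Let Assumptions 4.1–4.3 hold.*

(i) *If $\gamma\ge\eta_2$, then $\|s\|\le2\delta$ and $f(x+s)-f(x)\le\nabla f(x)^\top s+2\nu\delta^2$. On $U$, moreover,*
$$f(x+s)-f(x)\le g^\top s+2(\kappa_{eg}+\nu)\delta^2\le-\mathrm{pred}+2(\kappa_{eg}+\nu)\delta^2 .$$

(ii) *If $\gamma\ge\max\{\eta_2,\kappa^2\}$, then $\mathrm{pred}\ge\theta\gamma\delta^2/4$.*

(iii) *On $U\cap V$, the iteration is successful whenever $G\ge\zeta\delta$.*

*Proof.* Since $\mathrm{pred}>0$, we have $\frac\gamma2\|s\|^2\le\|g\|\|s\|$, so $\|s\|\le2\delta$. The rest of (i) follows from the descent lemma and the definition of $U$. Item (ii) follows from Assumption 4.3 and $\|g\|=\gamma\delta$. In (iii), we have $\gamma\ge\zeta-\kappa_{eg}$, so (i) and (ii) give
$$f^0-f^s\ge\mathrm{pred}-2(\kappa_{eg}+\nu+\varepsilon_f)\delta^2\ge\eta_1\mathrm{pred}.\qquad\square$$

### 4.2. A key property

We work under either of two conditions.

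**(C1)** We have $\eta_2\ge\max\{\kappa^2,12(\kappa_{eg}+\nu)/\theta\}$, the constant $c_0:=\min\{\theta\eta_2/12,\ \eta_1\theta\eta_2/4-2\varepsilon_f\}$ is positive, and
$$pq>\tfrac12,\qquad(1+\lambda^2)\,b<\frac{c_0}{c_0+2\zeta+2\nu}.$$

**(C2)** We have $\theta=1$, $\eta_1\in[\bar\eta_1,1)$, $\eta_2\ge\bar\eta_2$, and
$$pq>\tfrac12,\qquad(1+\lambda^2)\,b<1. \tag{4.2}$$

The thresholds in (C2) are constructed in the appendix. The number $\bar\eta_1<1$ depends only on $p,q,\lambda$. The number $\bar\eta_2$ depends also on $\eta_1,\nu,\kappa,\kappa_{eg},\varepsilon_f$.

Condition (C1) is the regime of [2]. Its requirements on $\eta_2$ follow from those made there. For a common value of the threshold $\zeta$, so do its requirements on $p$ and $q$. Condition (C2) covers the whole region (4.2).

**Theorem 4.5.** *Let Assumptions 3.1 and 4.1–4.3 hold, together with (C1) or (C2). Then there are positive constants $c_1,c_2,\sigma$ and a function $\Phi(x,\delta)$ such that $\Phi_j=\Phi(x_j,\delta_j)$ satisfies*
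$$f(x_j)+c_1\delta_j^2\le\Phi_j\le c_2\big(f(x_j)+\delta_j^2\big), \tag{4.3}$$
$$\mathbb E[\Phi_{j+1}\mid\mathcal F_j]\le\Phi_j-\sigma\delta_j^2. \tag{4.4}$$

The proof is in the appendix. Under (C1), it uses the function $f+K\delta^2$ of [3, 7, 9].

### 4.3. Complexity bound

**Theorem 4.6.** *Under the assumptions of Theorem 4.5, for every $a\ge0$ and all $\epsilon_p,\epsilon_d\in(0,1)$,*
$$\mathbb E[T]\le C\,\mathcal N_a .$$
*The constant $C$ depends only on $a$, the parameters of the algorithm and the constants in the assumptions. In particular, it is independent of $n$, $\ell$, $\epsilon_p$ and $\epsilon_d$.*

We apply a concave transformation to $\Phi$, an idea used for line searches in [11]. Here the radius below which accurate iterations succeed changes with the residual. We therefore add a term that tracks this moving radius.

*Proof.* We may assume $T\ge1$.

**Step 1: bounded ratios.** By (4.1), $\sqrt f$ is $\sqrt{\nu/2}$-Lipschitz. Also $\|x_+-x\|\le2\delta$ and $\delta_+/\delta\in[1/\lambda,\lambda]$. Hence $\sqrt f+\delta$ changes by a bounded factor at each iteration. By (4.3), there is a constant $M>1$ with $1/M\le\Phi_{j+1}/\Phi_j\le M$.

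For $j<T$, we have $\|r(x_j)\|>\rho$, where
$$\rho=\epsilon_p\ \text{ if }a\ge1,\qquad\rho=(\epsilon_d/\sqrt\nu)^{1/(1-a)}\ \text{ if }a<1.$$
The second case uses (4.1). Thus $\Phi_j\ge u_0:=\rho^2/(2M)$ for all $j\le T$.

**Step 2: a reference radius.** Define
$$\Lambda(u)=c\min\{\epsilon_du^{a/2},u^{1/2},1\},\qquad c=\min\Big\{\frac1{\sqrt{2c_2}},\ \frac{c_2^{-a/2}}{\zeta},\ \frac1{\lambda\mu_{\min}}\Big\}.$$
Suppose that $j<T$ and $\delta_j\le\Lambda(\Phi_j)$. Then $\delta_j^2\le\Phi_j/(2c_2)$, so (4.3) gives $\delta_j^2\le f(x_j)$ and $\Phi_j\le c_2\|r(x_j)\|^2$. Consequently,
$$G_j>\epsilon_d(\Phi_j/c_2)^{a/2}\ge\zeta\delta_j\qquad\text{and}\qquad\lambda\delta_j\le1/\mu_{\min}.$$
By Lemma 4.4(iii), $\delta_{j+1}=\lambda\delta_j$ with conditional probability at least $pq$. Therefore
$$\mathbb E[\log\delta_{j+1}\mid\mathcal F_j]\ge\log\delta_j+\beta,\qquad\beta:=(2pq-1)\log\lambda>0. \tag{4.5}$$

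**Step 3: a constant drift.** Set
$$Z_j=\log\frac{\Lambda(\Phi_j)}{\delta_j},\qquad H(u)=\int_{u_0}^u\frac{dv}{\Lambda(v)^2}.$$
Step 1 gives $|Z_{j+1}-Z_j|\le D:=\log\lambda+\frac12\max\{a,1\}\log M$. Both $H$ and $\log\Lambda$ are concave and nondecreasing on $(0,\infty)$. Hence (4.4) yields
$$\mathbb E[H(\Phi_{j+1})\mid\mathcal F_j]\le H(\Phi_j)-\sigma e^{-2Z_j}, \tag{4.6}$$
$$\mathbb E[\log\Lambda(\Phi_{j+1})\mid\mathcal F_j]\le\log\Lambda(\Phi_j). \tag{4.7}$$
Let
$$\Psi_j=\frac{(D+\beta)e^{2D}}\sigma H(\Phi_j)+\max\{Z_j,0\},$$
and fix $j<T$. There are two cases.

- If $Z_j\ge D$, then $Z_{j+1}\ge0$. By (4.5) and (4.7), the second term of $\Psi_j$ decreases by at least $\beta$ in conditional expectation. By (4.6), the first does not increase.
- If $Z_j<D$, the first term decreases by at least $D+\beta$ in conditional expectation, by (4.6). The second increases by at most $D$.

In both cases, $\mathbb E[\Psi_{j+1}\mid\mathcal F_j]\le\Psi_j-\beta$. Since $\Psi_j\ge0$ for $j\le T$, summing gives $\beta\,\mathbb E[\min\{T,k\}]\le\Psi_0$ for every $k$. Hence $\mathbb E[T]\le\Psi_0/\beta$.

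**Step 4: the initial value.** We have $Z_0\le\log(c\mu_0)$, $\Phi_0\le c_2(R_0^2/2+\mu_0^{-2})$, and
$$c^2H(\Phi_0)\le\epsilon_d^{-2}\int_{u_0}^{\Phi_0}v^{-a}\,dv+\log\frac{\Phi_0}{u_0}+\Phi_0 .$$
By the choice of $u_0$, each term is $\mathcal O(\mathcal N_a)$. $\square$

The maximal inequality for the nonnegative supermartingale $\Phi_j$ also gives
$$\mathbb P\Big(\sup_j\|r(x_j)\|>R\Big)\le2\Phi_0/R^2. \tag{4.8}$$

## 5. Lower bounds

We now show that neither the order $\mathcal N_a$ nor the region (4.2) can be improved.

The hard instance is a chain function in the style of Carmon et al. [5]. For deterministic methods that minimize gradient-dominated functions, lower bounds of corresponding orders are due to Yue, Fang and Lin [13] and to Masiha, Kiyavash and Thiran [10]. As in Yudin and Gasnikov [14], a single residual suffices. We give a direct construction, because we need the criterion (1.1) and will reuse the chain in Section 5.3.

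### 5.1. A chain function

Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$. Put
$$\psi(v)=\int_{-\infty}^v(1-|t|)_+\,dt,\qquad\pi(v)=\tfrac12(-v-\tfrac12)_+^2 .$$
For $d_1\ge\dots\ge d_N>0$ and $z\in\mathbb R^N$, let $y_i=z_i/d_i$, $y_0=1$, and
$$F(z)=\sum_{i=1}^Nd_i^2\big[1-\chi(y_{i-1})\psi(y_i)+\pi(y_i)\big]\ \ge0 .$$

**Lemma 5.1.** *There is an absolute constant $L$ for which the following hold.*

(a) *The gradient $\nabla F$ is $L$-Lipschitz. We have $\partial_iF\le0$, with equality if $y_i\ge1$, and $|\partial_iF|\le Ld_i$ if $y_i\ge0$. If $z\ge0$, then $F(z)\le\sum_id_i^2$.*

(b) *If $|y_i|\le\frac14$ for all $i\ge k$, then $F$ and $F_k(z):=F(z_1,\dots,z_k,0,\dots,0)$ have the same value and gradient at $z$.*

(c) *If $i$ is the first index with $y_i<\frac12$, then $\|\nabla F\|\ge d_i/2$ and*
$$F\le\tfrac12\|\nabla F\|^2+\sum_{k\ge i}d_k^2.$$

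*Proof.* Each summand involves at most two consecutive variables. Since $d_i\le d_{i-1}$, its gradient has an absolute Lipschitz constant. Furthermore,
$$-\partial_iF=d_i\big[\chi(y_{i-1})\psi'(y_i)+(-y_i-\tfrac12)_+\big]+\frac{d_{i+1}^2}{d_i}\chi'(y_i)\psi(y_{i+1}),$$
where the last term is absent for $i=N$. All terms are nonnegative, and (a) follows.

In (b), the $i$-th summand equals $d_i^2$ and has zero gradient for every $i>k$.

For (c), we have $\chi(y_{i-1})=1$, and $\psi'(v)+(-v-\frac12)_+\ge\frac12$ for $v\le\frac12$. Thus $|\partial_iF|\ge d_i/2$. For $k<i$, the $k$-th summand equals $\frac12d_k^2\psi'(y_k)^2\le\frac12|\partial_kF|^2$. For $k\ge i$, it is at most $d_k^2+\frac12|\partial_kF|^2$. $\square$

### 5.2. Optimality of the complexity order

**Theorem 5.2.** *Fix $a\ge0$, $\nu>0$ and $R\ge R_0>0$. There are $c,\bar\epsilon>0$ with the following property. Let $\epsilon_p,\epsilon_d\in(0,\bar\epsilon)$, and consider any randomized method that queries exact values of $(r,J)$. Then there are $n$ and $r:\mathbb R^n\to\mathbb R$, satisfying Assumption 4.1 with $x_0=0$, such that, with probability at least $\frac12$:*

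- *if $a\le1$, none of the first $c\,\mathcal N_a$ queries satisfies (1.1);*
- *if $a>1$, none of them satisfies both (1.1) and $\|r\|\le R$.*

*Proof.* **Step 1: the instance.** Let $\tau>0$ be a constant, fixed below in terms of $\nu$, and let $A=9\cdot4^a/\tau^2$. Define
$$S_1=R_0^2/2,\qquad d_i^2=A\epsilon_d^2S_i^a,\qquad S_{i+1}=S_i-d_i^2 .$$
Put $\underline S=\epsilon_p^2$ if $a\ge1$, and $\underline S=S_1/4$ if $a<1$. Let $N$ be the first index with $S_{N+1}\le2\underline S$.

For small $\bar\epsilon$, we have $d_i^2\le S_i/2$ for $i\le N$. Hence $S_{N+1}>\underline S$ and $\int_{S_{i+1}}^{S_i}v^{-a}dv\le2^aA\epsilon_d^2$. Summing over $i$ gives $N\ge c\,\mathcal N_a$.

Let $Q\in\mathbb R^{n\times N}$ have orthonormal columns $q_i$, and let $B=2\sqrt{S_1}$. Fix a smooth $\xi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$. Set
$$\tilde f(x)=S_{N+1}+\xi(\|x\|/B)\,F(Q^\top x)+\Theta(x),\qquad\Theta(x)=K(\|x\|-B)_+^2 .$$
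For $\|x\|\le3B$, we have $F=\mathcal O(B^2)$ and $\|\nabla F\|=\mathcal O(B)$, with absolute constants. The gradient of the middle term is therefore bounded by $KB$, for an absolute constant $K\ge1$ that we now fix. Likewise, $\nabla\tilde f$ has an absolute Lipschitz constant.

Choose $\tau$ so that $f(x)=\tilde f(\tau x)$ has a $\nu$-Lipschitz gradient, and let $r=\sqrt{2f}$. This function is continuously differentiable because $f>0$, and $|r(0)|\le R_0$.

**Step 2: points that fail the criterion.** We work in the variable of $\tilde f$, and write $\tilde G=\|\nabla\tilde f(x)\|$ and $z=Q^\top x$. Suppose that $\|x\|\ge2B$ or $y_N<\frac12$. We claim that, for an absolute constant $C_0$,
$$\text{either }\ \tilde f\le C_0\tilde G^2,\qquad\text{or }\ \tilde f\le2S_i\ \text{ and }\ \tilde G^2\ge d_i^2/8\ \text{ for some }i. \tag{5.1}$$

If $\|x\|\ge2B$, then $\tilde G\ge K\|x\|/2$ and $\tilde f=\mathcal O(\|x\|^2)$. The first alternative holds.

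If $\|x\|<2B$, then $\nabla\tilde f=Q\nabla F+\nabla\Theta$. Lemma 5.1(a) gives $z^\top\nabla F\ge-\sqrt{S_1}\,\|\nabla F\|$. The vector $\nabla\Theta$ is a nonnegative multiple of $x$, and it vanishes unless $\|x\|>2\sqrt{S_1}$. Thus $\langle Q\nabla F,\nabla\Theta\rangle\ge-\frac12\|\nabla F\|\|\nabla\Theta\|$, and
$$\tilde G^2\ge\tfrac12\big(\|\nabla F\|^2+\|\nabla\Theta\|^2\big).$$
Since $\Theta\le\frac12\|\nabla\Theta\|^2$, Lemma 5.1(c) gives $\tilde f\le S_i+\tilde G^2$ and $\tilde G^2\ge d_i^2/8$. This implies (5.1).

Now $\|\nabla f\|=\tau\tilde G$ and $r^2=2\tilde f>\epsilon_p^2$. In the second alternative, the choice of $A$ gives $\|\nabla f\|>\epsilon_dr^a$. In the first, $\|\nabla f\|^2\ge\tau^2r^2/(2C_0)$, which exceeds $\epsilon_d^2r^{2a}$ for small $\bar\epsilon$. Indeed, $r^{2a-2}$ is bounded: we have $r^2\ge S_1/2$ if $a<1$, and we consider only $r\le R$ if $a>1$. So (1.1) fails at all these points.

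**Step 3: random rotation.** Draw $Q$ uniformly. Run the method against a modified oracle that answers the $k$-th query with $F_k$ in place of $F$. Its $k$-th query $x^k$ then depends only on its seed and on $q_1,\dots,q_{k-1}$.

Given these, each $q_i$ with $i\ge k$ is uniform on the unit sphere of a subspace of dimension at least $n-N$. By Chebyshev's inequality,
$$\mathbb P\big(\|x^k\|\le3B,\ |q_i^\top x^k|>d_i/4\big)\le\frac{144B^2}{d_N^2(n-N)} .$$
For large $n$, with probability at least $\frac12$, none of these events occurs for $k\le i\le N$. By Lemma 5.1(b), the modified answers then coincide with the true ones, and Step 2 applies to the first $N$ queries. Averaging over $Q$ yields a fixed $Q$ with the same property. $\square$

The restriction $\|r\|\le R$ cannot be omitted for $a>1$. The *ascent* step $x\mapsto x+\nabla f(x)/\nu$ increases $f$ by at least $\|\nabla f\|^2/(2\nu)$, and at most quadruples it. Since $\int^\infty v^{-a}dv<\infty$, ascent reaches (1.1) in $\mathcal O(\epsilon_d^{-2})$ steps. A related observation appears in [10].

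By (4.8), Algorithm 1 respects the restriction with high probability when $R$ is a large constant. With exact evaluations it is monotone, so Theorem 5.2 bounds its stopping time $T$ from below for every $a$.

### 5.3. Necessity of the conditions on the probabilities

**Theorem 5.3.** *Fix $a\ge0$, any parameters of Algorithm 1, and any positive $\nu,\kappa,\kappa_{eg},\varepsilon_f,R_0$. Let the subproblems be solved exactly.*

(i) *Suppose $pq\le\frac12$. Consider any problem satisfying Assumption 4.1 and $\|J\|\le\kappa$, for which $x_0$ violates (1.1). There are models and estimates satisfying Assumptions 3.1 and 4.2 with $\mathbb E[T]=\infty$.*

(ii) *Suppose $pq>\frac12$ and $(1+\lambda^2)b\ge1$. There is $c'>0$ such that, for $\epsilon_p\le R_0/2$ and all sufficiently small $\epsilon_d$, some problem, models and estimates satisfying all the assumptions give*
$$\mathbb E[T]\ge\exp(c'\epsilon_d^{-2}).$$

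Assumption 3.1 only bounds probabilities from below, so we may increase $p$ and $q$ in both proofs.

*Proof of (i).* Assume $pq=\frac12$. Independently at each iteration, let the model be exact with probability $p$, and have $J_{m_j}=0$ otherwise. Let the estimates be exact with probability $q$, and both zero otherwise. An iteration can succeed only if both are exact, which is a fair coin toss.

Condition on the first $j_0$ tosses failing. Then $x_{j_0}=x_0$ and $\delta_{j_0+j}\le\delta_0\lambda^{1-j_0}\lambda^{-k_j}$, where $k_j$ is a simple symmetric random walk with $k_0=1$. Put $L_j=\sum_{i<j}\lambda^{-k_i}$. For a constant $A$, let $T'$ be the first time at which $k_j=0$ or $L_j\ge A$.

Criterion (1.1) fails on a ball around $x_0$, and $\|s_j\|\le2\delta_j$. Given $A$, we therefore have $T\ge T'$ for large $j_0$. It remains to show that $\mathbb E[T']=\infty$ for some $A$.

Before $T'$, the process $M_j=k_j(A-L_j)-A(1-\lambda^{-k_j/2})$ has bounded increments, with conditional mean
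$$-k_j\lambda^{-k_j}+A\lambda^{-k_j/2}\Big(\frac{\lambda^{1/2}+\lambda^{-1/2}}2-1\Big).$$
This is nonnegative for large $A$. If $\mathbb E[T']$ were finite, optional stopping would give $\mathbb E[M_{T'}]\ge M_0>0$. But $M_{T'}\le0$. $\square$

*Proof of (ii).* Assume $b=1/(1+\lambda^2)$. The idea is that a step of length $\delta$ can erase about $\delta^2/\epsilon_d^2$ links of the chain.

**Step 1: the problem.** Take
$$\tau^2=\min\{\nu,\kappa^2\}/L,\qquad d_i=d=3\epsilon_dR_0^a/\tau,\qquad N=\lfloor R_0^2/(4d^2)\rfloor.$$
On $\mathbb R^{N+1}$, with coordinates $x^{(i)}$, let
$$f(x)=R_0^2/4+F(\tau x^{(1)},\dots,\tau x^{(N)}),\qquad r=\sqrt{2f},\qquad x_0=0.$$
By (4.1), applied with the constant $L\tau^2$, we have $\|J\|\le\kappa$. If the first $N$ coordinates are nonnegative and $x^{(N)}=0$, Lemma 5.1 gives $R_0^2/2\le r^2\le R_0^2$ and $\|\nabla f\|\ge\tau d/2$. Hence (1.1) fails at such points.

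Define
$$Y=1+\frac{L\tau^2}{\eta_2},\qquad c=\Big(\frac{\tau^2}{4\zeta Y}\Big)^2,\qquad\delta_*=\frac{\tau d}{2\zeta},\qquad k_j=\lfloor\log_\lambda(\delta_j/\delta_*)\rfloor .$$
Let $K$ be an integer, chosen below independently of $\epsilon_d$. Put $m_k=\lfloor c\lambda^{2\min\{k,K\}}\rfloor$ for $k\ge0$, and $m_k=0$ for $k<0$.

**Step 2: the models and estimates.** We maintain a counter $n_j$, with $n_0=0$, such that
$$0\le\tau x_j^{(i)}/d\le Y\quad(i\le N),\qquad x_j^{(i)}=0\quad(n_j<i\le N). \tag{5.2}$$
Let $T'$ be the first time at which $n_j=N$. Then $T\ge T'$. From $T'$ on, all evaluations are exact. Before $T'$, we proceed as follows.

*With probability $p$, the model and the estimates are exact.* An accepted step equals $-\nabla f/(\|J\|^2+\gamma)$, with $\gamma\ge\eta_2$. By Lemma 5.1(a) and (b), it preserves (5.2) with $n_{j+1}=n_j+1$. If $k_j<0$, the step is accepted, by Lemma 4.4(iii).

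*With probability $\bar p$, the model is corrupted.* Take $\gamma=\max\{\eta_2,\kappa^2\}$, $J_{m_j}=\kappa w^\top$ and $r_{m_j}=-\gamma\delta_j/\kappa$, where $w$ is a unit vector. Then $\gamma_j=\gamma$, and the step is $\gamma\delta_jw/(\gamma+\kappa^2)$. Its length is at least $\delta_j/2$.

Resetting $m_{k_j}$ coordinates to zero requires a displacement of length at most $\sqrt{m_{k_j}}\,Yd/\tau\le\delta_j/2$. So we can choose $w$ such that the step resets the coordinates $(n_j-m_{k_j})_+<i\le n_j$ and spends its remaining length on coordinate $N+1$. This step does not decrease $f$.

With conditional probability $q$, the estimates are exact, and the step is rejected. Otherwise, we take $f_j^s=0$ and $f_j^0=\mathrm{pred}_j$. The step is then accepted, and $n_{j+1}=(n_j-m_{k_j})_+$.

The counter is unchanged at unsuccessful iterations. Assumptions 3.1 and 4.2 hold.

**Step 3: a negative drift.** Define
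$$D_k=c(K-k)\lambda^{2k}-\frac2{\lambda^2-1}\quad(-1\le k<K),$$
with $D_k=1$ for $k\ge K$, and $D_k=D_{-1}$ for $k<-1$. Fix $K$ so large that all $D_k\ge1$, $(2p-1)D_{-1}\ge2$ and $m_K\ge\lambda^2+1$. Direct substitution gives
$$D_k+m_k-\lambda^2D_{k-1}\ge1\ \ (0\le k\le K),\qquad m_k-\lambda^2D_{k-1}\ge1\ \ (k>K). \tag{5.3}$$
Let $\omega(0)=0$, $\omega(k+1)-\omega(k)=D_k$, and $W_j=n_j-\omega(k_j)$. For small $\epsilon_d$, we have $k_0\ge0$, and the safeguard $\mu_{\min}$ is inactive whenever $k_j\le K$. The increments of $W_j$ are bounded in absolute value by a constant $\Gamma\ge1$ independent of $\epsilon_d$.

Suppose $j<T'$ and $W_j\ge m_K$, and write $k=k_j$.

- If $k<0$, the mean increment of $W_j$ is at most $p(1-D_{-1})+\bar pD_{-1}\le-1$.
- If $k\ge0$, then $n_j\ge m_K$. With probability $b$, $W_j$ decreases by at least $m_k$, and by $m_k+D_k$ if $k\le K$. Otherwise, it increases by at most $D_{k-1}$. Since $1-b=\lambda^2b$, (5.3) bounds the mean increment by $-b$.

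Take $\vartheta=b/\Gamma^2$ and use $e^t\le1+t+t^2$ for $|t|\le1$. Before $T'$, the process $e^{\vartheta W_j}$ does not increase in conditional mean when $W_j\ge m_K$. Otherwise, it increases by at most $C'=e^{\vartheta(m_K+\Gamma)}$.

We may assume $\mathbb E[T']<\infty$. As $W_0\le0$, Fatou's lemma gives
$$\mathbb E[e^{\vartheta W_{T'}}]\le1+C'\,\mathbb E[T'].$$
Finally, $\delta_j\le1/\mu_{\min}$ implies $W_{T'}\ge N-\mathcal O(\log(1/\epsilon_d))$, and $N$ is of order $\epsilon_d^{-2}$. $\square$

**Corollary 5.4.** *Fix $a$, $\lambda$, $p$, $q$ and the constants in the assumptions, with $\theta=1$. There exist $\eta_1,\eta_2$ for which Algorithm 1 guarantees $\mathbb E[T]=\mathcal O(\mathcal N_a)$ if and only if (4.2) holds. If (4.2) fails, no choice of parameters gives a bound polynomial in $1/\epsilon_p$ and $1/\epsilon_d$.*

If $pq>\frac12$, then $b\le(1-\sqrt{pq})^2<\frac32-\sqrt2<\frac1{10}$. So for $\lambda\le3$, condition (4.2) reduces to $pq>\frac12$.

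## 6. Conclusion

We have determined the expected complexity of the stochastic Levenberg–Marquardt method of [2] for every scaling of the gradient. We have also found the exact set of probabilities for which the method can attain that order. Beyond this set, its worst-case expected complexity is at least exponential.

As in [2], the parameter $\eta_2$ must be large relative to the problem constants. For prescribed $\eta_1,\eta_2$ outside the range of (C2), we have only the sufficient condition (C1). Our lower bounds concern problems with a Lipschitz gradient $\nabla f$. They do not exclude faster methods for residuals with a uniformly Lipschitz Jacobian.

## Appendix A. Proof of Theorem 4.5

Symbols introduced in this appendix are local to it.

### A.1. Proof under (C1)

Take $\Phi=f+K\delta^2$ with $K=c_0/(\lambda^2-\lambda^{-2})$, so that (4.3) holds. Put $c_*=c_0/(1+\lambda^2)$ and $E=(G-\zeta\delta)_+\,\delta$.

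An unsuccessful iteration changes $\Phi$ by $-c_*\delta^2$. A successful one increases $K\delta^2$ by at most $(c_0-c_*)\delta^2$. By Lemma 4.4, it changes $f$ by at most

- $-\theta\gamma\delta^2/12\le-c_0\delta^2$ on $U$;
- $-\eta_1\mathrm{pred}+2\varepsilon_f\delta^2\le-c_0\delta^2$ on $V$;
- $2(\zeta+\nu)\delta^2+2E$ in every case.

If $E>0$ and $U\cap V$ occurs, the iteration is successful and $\gamma\delta^2\ge\eta_2\delta^2+E$. Therefore
$$\Phi_+-\Phi\le-c_*\delta^2-\tfrac\theta{12}E\,\mathbf 1_{U\cap V}+\big[(c_0+2\zeta+2\nu)\delta^2+2E\big]\mathbf 1_{U^c\cap V^c}.$$
Condition (C1) gives $b<c_0/(4\zeta)\le\theta/48$, so $2b\le pq\,\theta/12$. Taking conditional expectations proves (4.4), with $\sigma=c_*-b(c_0+2\zeta+2\nu)>0$. $\square$

### A.2. Scalar inequalities

Define
$$\varphi(t)=\bar p\Big(\frac{13}9-q-\frac{qt}2\Big)-\frac{4p}{9\lambda}.$$

**Lemma A.1.** *Under (4.2), there is $C>0$ such that, with $B=\frac49+\lambda C$:*

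(a) $B(1+1/\lambda)<1$;

(b) $\frac49(1-p\bar q)<p+q-1$;

(c) $B(1-p\bar q)<p+q-1+\frac1\lambda\big(\frac49p\bar q+\frac12\bar pq\big)$;

(d) $13\lambda b<4(1-b)$;

(e) $\varphi(\lambda)<0$, *and* $t\varphi(t)<pC$ *for all* $t\ge1$.

*Proof.* We use $p,q>\frac12$, $\bar p/p\le2q-1$ and $\lambda^2b<1-b$ throughout. Define
$$B_0=\lambda\frac{\bar p}p\Big(\frac{13}9-\frac{3q}2\Big),\qquad R(q)=\frac{2q^2+1}{3(3q-1)}\ge\frac12 .$$

**Step 1: $B_0<R(q)$.** This is clear if $p=1$ or $q\ge\frac{26}{27}$. Otherwise,
$$\Big(\lambda\frac{\bar p}p\Big)^2\le\frac{\bar p(1-\bar p\bar q)}{\bar qp^2}.$$
The right-hand side increases with $\bar p$. Evaluating it at $p=1/(2q)$ gives
$$\frac{B_0^2}{R(q)^2}\le P(q):=\frac{(26-27q)^2(2q-1)(2q^2-q+1)(3q-1)^2}{36(1-q)(2q^2+1)^2}.$$
The function $\log P$ is concave on $(\frac12,\frac{26}{27})$. Indeed, $2\log(26-27q)-\log(1-q)$ is concave there. The four remaining nonconstant terms, in the order displayed, have second derivatives at most $-4$, $4$, $-\frac92$ and $4$.

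At $q=\frac79$, we compute
$$P=\frac{29000}{32041}<e^{-0.09},\qquad(\log P)'=\frac95+\frac{171}{116}-\frac{504}{179}\in(0,0.46).$$
By concavity, $\log P<-0.09+0.46\cdot\frac5{27}<0$ on the whole interval.

**Step 2: the choice of $B$.** We have $B_0\le\frac32\lambda b/p$. Also $b/p\le(1-q)(2q-1)\le\frac18$, and so $b/p^2\le\frac14$. Since $\lambda\sqrt b<1$, it follows that $B_0\le\frac34$ and $B_0/\lambda\le\frac3{16}$. We can therefore choose $B$ slightly above $\max\{\frac49,B_0\}$ so that $B<R(q)$ and (a) holds.

**Step 3: the remaining inequalities.** Item (b) reads $13p+9q-4pq>13$. The left-hand side increases with $p$. At $p=1/(2q)$, it equals $\frac{13}{2q}+9q-2\ge\sqrt{234}-2>13$.

For (c), the arithmetic–geometric mean inequality and $1/\lambda\ge\sqrt b$ show that the last term is at least $\frac23b$. The ratio $(p+q-1+\frac23b)/(1-p\bar q)$ increases with $p$, and equals $R(q)$ at $p=1/(2q)$. So (c) follows from $B<R(q)$.

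For (d), we have $b<\frac32-\sqrt2<\frac{16}{185}$. Hence $\lambda b/(1-b)\le\sqrt{b/(1-b)}<\frac4{13}$.

For (e), maximizing over $\lambda$ and using the arithmetic–geometric mean inequality gives
$$\lambda\frac{\bar p}p\Big(\frac{13}9-q-\frac{q\lambda}2\Big)\le\frac{(2q-1)(\frac{13}9-q)^2}{2q}\le\Big(\frac{17}{27}\Big)^3<\frac49 .$$
Thus $\varphi(\lambda)<0$. The inequality $\varphi(1)<pC$ is equivalent to $B_0<B$.

It remains to show that $t\varphi(t)$ is nonincreasing for $t\ge1$. Its derivative is at most $\bar p(\frac49-z)-\frac{4p}{9\lambda}$, where $z=2q-1$. This is negative if $z\ge\frac49$. If $z<\frac49$, then $(\lambda\bar p/p)^2\le2qz/\bar q\le9z$, and
$$3\sqrt z\,(\tfrac49-z)=3\sqrt{z(\tfrac49-z)}\,\sqrt{\tfrac49-z}\le3\cdot\tfrac29\cdot\tfrac23=\tfrac49.$$
So the derivative is again nonpositive. $\square$

### A.3. Proof under (C2)

**Step 1: a one-dimensional potential.** For $h\in(0,\frac14)$, let $\chi_h$ equal $0$ on $[0,1-2h]$ and $1$ on $[1-h,\infty)$, and be affine in between. With $C$ from Lemma A.1, set
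$$\omega(t)=\frac{4t}{9(\lambda-1)}+C\chi_h(t),\qquad u(t)=\frac{\omega(\lambda t)-\omega(t)}t,\qquad v(t)=\frac{\omega(t)-\omega(t/\lambda)}t .$$
Write $B_h=\frac49+\frac{\lambda C}{1-2h}$. Then:

- $\frac49\le u\le B_h$ and $\frac4{9\lambda}\le v\le B_h/\lambda$;
- $u=\frac49$ if $t\le(1-2h)/\lambda$ or $t\ge1-h$;
- $v=\frac4{9\lambda}+C/t$ if $1-h\le t\le\lambda(1-2h)$.

By Lemma A.1(a), $u+v\le1$ for small $h$. Define
$$Y_{11}=\begin{cases}u-1,&t<1-h,\\-v,&t\ge1-h,\end{cases}\qquad Y_{10}=-v,\qquad Y_{01}=\max\{u-\tfrac{\eta_1t}2,\,-v\},\qquad Y_{00}=1+u.$$
These are ordered as required in (3.1). Let $Q(t)$ denote the right-hand side of (3.1). We claim that $h$, $\bar\eta_1\in[\frac12,1)$ and $\beta\in(0,1)$ can be chosen, depending only on $p,q,\lambda$, so that
$$Q(t)\le-\beta\qquad\text{for all }t>0\text{ and }\eta_1\in[\bar\eta_1,1). \tag{A.1}$$

Suppose first that $t<1-h$. Since $u+v\ge\frac8{9\lambda}$, we have $Y_{01}\le u-\frac{\eta_1}2\min\{t,1/\lambda\}$. Hence
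$$Q\le(1-p\bar q)u-(p+q-1)-\frac{4p\bar q}{9\lambda}-\frac{\eta_1\bar pq}2\min\{t,1/\lambda\}.$$
For $t\le(1-2h)/\lambda$, this is uniformly negative by Lemma A.1(b). For larger $t$, it is uniformly negative by Lemma A.1(c), once $h$ is small and $\eta_1$ is close to $1$.

Suppose now that $t\ge1-h$. Then
$$Q=\max\Big\{\tfrac{13}9b-(1-b)v,\ \ \varphi(\eta_1t)-p\big(v-\tfrac4{9\lambda}\big)\Big\}.$$
The first entry is uniformly negative by Lemma A.1(d). The second equals $\varphi(\eta_1t)-pC/t$ for $t\le\lambda(1-2h)$, and is at most $\varphi(\eta_1\lambda(1-2h))$ for larger $t$. By Lemma A.1(e) and continuity, both are uniformly negative for small $h$ and $\eta_1$ close to $1$. This proves (A.1).

**Step 2: the Lyapunov function.** Fix $\eta_1\in[\bar\eta_1,1)$ and $K=\beta/(32\lambda^2)$. Put $\Delta=\|\nabla f(x)\|/\eta_2$, and define
$$\Phi(x,\delta)=f(x)+\eta_2\big[W(\delta,\Delta)+K\delta^2\big],\qquad W(\delta,\Delta)=\Delta^2\omega(\delta/\Delta),\qquad W(\delta,0)=0 .$$
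The term $\chi_h(\delta/\Delta)$ vanishes unless $\Delta\le2\delta$. Hence there is $C'=C'(p,q,\lambda)$ such that $0\le W\le C'\Delta\delta$ and $W$ is $C'\delta$-Lipschitz in $\Delta$. Moreover, $W$ is nondecreasing in $\delta$. Together with (4.1), the bounds on $W$ give (4.3).

**Step 3: one iteration.** Below, $\varepsilon$ denotes a deterministic quantity of order $\eta_2^{-1/2}$ as $\eta_2\to\infty$, with all other constants fixed. Let $t=\delta/\Delta$. When $\Delta=0$, we give $u$ and $v$ their limiting values as $t\to\infty$.

On an unsuccessful iteration,
$$(\Phi_+-\Phi)/\eta_2=-v\Delta\delta-K(1-\lambda^{-2})\delta^2. \tag{A.2}$$

On a successful iteration, $\gamma\ge\eta_2$. Assumption 4.3 with $\theta=1$ gives
$$\frac\gamma2\Big\|s+\frac g\gamma\Big\|^2\le\frac{\|g\|^2}{2\gamma}-\mathrm{pred}\le\frac{\kappa^2\delta^2}2,\qquad\mathrm{pred}\ge\frac{(\eta_2-\kappa^2)\delta^2}2 .$$
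Thus $\|s\|\le(1+\varepsilon)\delta$ and $g^\top s\le-(1-\varepsilon)\|g\|\delta$. On $U$, we also have $\|g\|\ge\max\{G,\eta_2\delta\}-\kappa_{eg}\delta$. On $V$, we have $f_+-f\le-\eta_1\mathrm{pred}+2\varepsilon_f\delta^2$.

Furthermore, $|\Delta_+-\Delta|\le2\nu\delta/\eta_2$ and $\delta_+\le\lambda\delta$. By Step 2, $W$ increases by at most $u\Delta\delta+\varepsilon\delta^2$. Combining these facts with Lemma 4.4(i), we obtain
$$\frac{\Phi_+-\Phi}{\eta_2}\le u\Delta\delta+K(\lambda^2-1)\delta^2+\varepsilon\delta(\Delta+\delta)+\begin{cases}\Delta\delta&\text{always},\\-\delta\max\{\Delta,\delta\}&\text{on }U,\\-\eta_1\delta^2/2&\text{on }V.\end{cases} \tag{A.3}$$

Finally, for large $\eta_2$ we have $\zeta=\eta_2+\kappa_{eg}\le\eta_2/(1-h)$. By Lemma 4.4(iii), the iteration is then successful on $U\cap V$ whenever $t<1-h$.

**Step 4: the expected change.**

*Case 1: $\delta\le8\Delta$.* By (A.2), (A.3) and $u+v\le1$, on each of the four events in (3.1),
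$$(\Phi_+-\Phi)/\eta_2\le(Y+8K\lambda^2+9\varepsilon)\Delta\delta,$$
where $Y$ is the corresponding quantity from Step 1. Take $\eta_2$ so large that $9\varepsilon\le\beta/4$. Then (3.1) and (A.1) give
$$\mathbb E[\Phi_+-\Phi\mid\mathcal F_j]\le-\tfrac12\eta_2\beta\Delta\delta\le-\tfrac1{16}\eta_2\beta\delta^2 .$$

*Case 2: $\delta>8\Delta$.* Here $u=\frac49$, and for large $\eta_2$,
$$(u+v)\Delta\delta+K\lambda^2\delta^2+2\varepsilon\delta^2\le\delta^2/4\le\eta_1\delta^2/2 .$$
Hence, on $U\cup V$, the right-hand side of (A.2) also bounds the change on successful iterations. The complementary event has conditional probability at most $b$. On it, the change is bounded by the first line of (A.3), which is larger. Therefore
$$\frac{\mathbb E[\Phi_+-\Phi\mid\mathcal F_j]}{\eta_2}\le\Big[\tfrac{13}9b-(1-b)v\Big]\Delta\delta-\Big[K(1-\lambda^{-2})\big(1-(1+\lambda^2)b\big)-2\varepsilon\Big]\delta^2 .$$
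The first bracket is negative by Lemma A.1(d). By (4.2), the second is positive for large $\eta_2$.

Choosing $\bar\eta_2$ to meet these finitely many requirements proves (4.4). $\square$
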